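# A short proof that the Ax–Kochen isomorphism can fail

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah showed that, consistently, there is an ultrafilter on $\omega$ for which every isomorphism between ultraproducts of discrete valuation rings with countable residue fields is an ultraproduct of isomorphisms. We give a short proof of this theorem and of the underlying theorem on trees. The ultrafilter is obtained by a single recursion, after adding $\aleph_2$ Cohen reals to $L$. In particular the continuum can be $\aleph_2$, where the original proof had $\aleph_3$.

## Introduction

Assuming the continuum hypothesis, Ax and Kochen [AxKo] established the following principle.

> **(Iso)** For every nonprincipal ultrafilter $\mathcal F$ on the primes, $\prod_p\mathbb Z_p/\mathcal F\cong\prod_p\mathbb F_p[[t]]/\mathcal F$.

Shelah [Sh405] proved that (Iso) is not a theorem of ZFC. We reprove his result in the following form, which differs from the original only in the value of the continuum.

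**Proposition A.** *It is consistent with ZFC and $2^{\aleph_0}=\aleph_2$ that some nonprincipal ultrafilter $\mathcal F$ on $\omega$ has the following property. If $(\mathcal O^1_n)$ and $(\mathcal O^2_n)$ are sequences of discrete rank 1 valuation rings with countable residue fields, then every isomorphism*
$$F:\prod_n\mathcal O^1_n/\mathcal F\longrightarrow\prod_n\mathcal O^2_n/\mathcal F$$
*is the ultraproduct of isomorphisms $F_n:\mathcal O^1_n\to\mathcal O^2_n$, defined for a set of $n$ belonging to $\mathcal F$.*

Since $\mathbb Z_p$ and $\mathbb F_p[[t]]$ have different characteristics, (Iso) fails for this ultrafilter. By the theorem of Ax and Kochen, the value $\aleph_2$ cannot be lowered.

The proof in [Sh405] continues [Sh326, §3], and the method was developed further in [Sh509]. It adds $\aleph_3$ Cohen reals. The name of the ultrafilter comes from an auxiliary forcing with approximations of size $\aleph_1$, or from a variant of the principle of [ShHL162]. Amalgamation lemmas for the approximations show that an isomorphism is locally definable by types, and $\aleph_2$-saturation then yields a first order definition.

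Here we need no auxiliary forcing, amalgamation, or definability by types. We destroy each unwanted isomorphism by realizing one type and omitting another. The work is done in two short lemmas, 1.6 and 1.7.

Several ingredients are borrowed. The reduction to trees, the use of Cohen reals, and the idea of placing a new element above a generic branch come from [Sh405]. Destroying undefinable automorphisms by diamond and omitting types goes back to Rubin and Shelah [RuSh] and to [Sh72]. Lemma 1.6 is modelled on the finite extension method of Kleene and Post [KlPo]. The covering property 1.4(c) is the familiar fact behind the weak Freese–Nation property in the Cohen model [FKS]. Shelah and Steprāns [ShSt] used it to construct automorphisms of $\mathcal P(\omega)/\mathrm{fin}$, whereas here it keeps types omitted.

The proof occupies §1. An appendix verifies the standard facts about Cohen forcing that we use.

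## 1. Obstructing isomorphisms by omitting types

### 1.1 Discussion

We build the ultrafilter in $\omega_2$ steps, one for each Cohen real. Suppose that at some step we foresee an unwanted isomorphism $F$ between two ultraproducts of trees. We choose a chain $B$ in the first tree and give it an upper bound, while arranging that $F[B]$ never acquires one. Then $F$ cannot extend to the final ultraproducts.

A bound for $B$ might force a bound for $F[B]$, or for a chain that we have already promised to leave unbounded. Lemma 1.7 shows that the only obstacle is that $B$ may *compute* the other chain, in a sense defined in 1.5. Lemma 1.6 shows that $B$ can be chosen to compute none of these chains.

### 1.2 The result for trees

It costs nothing to treat more general partial orders. Two elements are *compatible* if they have a common upper bound, and a set is *linked* if its elements are pairwise compatible. The *cone above* $a$ is $\{s:s\ge a\}$. A nonempty partial order is *separative* if, whenever $t\not\le u$, some $u'\ge u$ is incompatible with $t$.

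A tree with $\omega$ levels in which every node has at least two immediate successors is separative. Indeed, if $t$ and $u$ are incomparable, take $u'=u$. If $t>u$, take an immediate successor of $u$ that is not below or equal to $t$. So the next statement includes Proposition B of [Sh405], which is the case of such trees.

**Proposition B.** *It is consistent with ZFC and $2^{\aleph_0}=\aleph_2$ that some nonprincipal ultrafilter $\mathcal F$ on $\omega$ has the following property. If $(P_n)$ and $(Q_n)$ are sequences of countable separative partial orders, then every isomorphism $\prod_nP_n/\mathcal F\to\prod_nQ_n/\mathcal F$ agrees on some cone with an ultraproduct of maps $P_n\to Q_n$.*

### 1.3 Deduction of Proposition A

We follow [Sh405, 1.3]. For a domain $\mathcal O$, let $T(\mathcal O)$ be the set of *balls* $a+d\mathcal O$ with $d\ne0$, ordered by reverse inclusion. If $\mathcal O$ is a discrete valuation ring with countable residue field, then $T(\mathcal O)$ is a countable tree of the kind just considered.

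Let $\mathcal F$ be as in Proposition B, put $\mathcal O^i=\prod_n\mathcal O^i_n/\mathcal F$, and let $F:\mathcal O^1\to\mathcal O^2$ be an isomorphism. By Łoś's theorem we may identify $T(\mathcal O^i)$ with $\prod_nT(\mathcal O^i_n)/\mathcal F$. The map $D\mapsto F[D]$ is an isomorphism of these orders. Hence there are a ball $D_0=a+d\mathcal O^1$ and an ultraproduct $f$ of maps $f_n$ such that $f(D)=F[D]$ for all balls $D\subseteq D_0$. We claim that
$$F(x)=y\iff F(a)+F(d)y\in f(D)\ \text{ for every ball $D$ with }a+dx\in D\subseteq D_0 .$$

To see this, write $y=F(x')$. The right side says that every ball $D\subseteq D_0$ containing $a+dx$ also contains $a+dx'$. This is true if $x'=x$. If $x'\ne x$, it fails for $D=a+dx+\pi d(x'-x)\mathcal O^1$, where $\pi$ is any nonzero nonunit.

Thus $F$ is definable, with parameters, in the ultraproduct of the structures
$$(\mathcal O^1_n,\ \mathcal O^2_n,\ T(\mathcal O^1_n),\ T(\mathcal O^2_n),\ \in,\ f_n).$$
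By Łoś's theorem the same formula defines a ring isomorphism $F_n$ for a set of $n$ in $\mathcal F$, and $F$ is the ultraproduct of the $F_n$. ∎

### 1.4 Context

Let $S=\{\delta<\omega_2:\operatorname{cf}\delta=\omega_1\}$. We assume that the ground model $V$ satisfies CH and $\diamondsuit_S$, as $L$ does [Je]. Let $\mathbb P_\alpha$ consist of the finite partial functions from $\alpha\times\omega$ to $\omega$, let $G$ be $\mathbb P_{\omega_2}$-generic, and put $W_\alpha=V[G\cap\mathbb P_\alpha]$. We prove that the required ultrafilter exists in $W=W_{\omega_2}$, where cardinals are preserved and $2^{\aleph_0}=\aleph_2$.

A *real* is a subset of $\omega$, or an object coded by one in a fixed absolute way, such as a sequence of relations on $\omega$. If $\alpha$ is zero or a successor, let $M_\alpha$ be the set of reals of $W_\alpha$. At limits let $M_\alpha=\bigcup_{\beta<\alpha}M_\beta$. We use four facts, proved in the appendix.

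**(a)** For $\alpha<\omega_2$, the model $W_\alpha$ satisfies CH and $|M_\alpha|=\aleph_1$. If $\alpha\in S\cup\{\omega_2\}$, then $M_\alpha$ is the set of all reals of $W_\alpha$.

**(b)** Let $\alpha<\omega_2$ and let $(P_n)\in M_\alpha$ be a sequence of nonempty subsets of $\omega$. There is $x\in M_{\alpha+1}\cap\prod_nP_n$ that agrees with each $b\in M_\alpha\cap\prod_nP_n$ somewhere on each infinite set $Y\subseteq\omega$ in $M_\alpha$.

**(c)** Let $\alpha<\omega_2$ and let $Z\subseteq\omega^3$ belong to $M_{\alpha+1}$. In $W_{\alpha+1}$ there is a countable family of subsets of $Z$, all in $M_\alpha$, such that every subset of $Z$ in $M_\alpha$ is included in one of them.

**(d)** In $V$ there is a sequence of $\mathbb P_\delta$-names for sets $A_\delta$ ($\delta\in S$) such that, for every set of reals $A\in W$, the set $\{\delta\in S:A\cap M_\delta=A_\delta\}$ is stationary in $W$.

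### 1.5 Definition

An *ultrafilter on* $M_\alpha$ is a nonprincipal ultrafilter $U$ of the Boolean algebra $\mathcal P(\omega)\cap M_\alpha$. The letters $P,Q$ denote sequences, belonging to $M_\alpha$, of partial orders on nonempty subsets of $\omega$. Put
$$P^U=\Bigl(M_\alpha\cap\prod_nP_n\Bigr)\big/U .$$
We use the same letter for an element of $P^U$ and for a representative of it. A relation on such ultraproducts is *internal* if it is the ultraproduct of a sequence of relations, the sequence belonging to $M_\alpha$. A map is internal if its graph is.

Łoś's theorem holds here, because any finitely many members of $M_\alpha$ lie in a model $W_\beta$ whose reals all belong to $M_\alpha$. So a relation that is first order definable from internal relations is internal. Moreover, if $U'\supseteq U$ is an ultrafilter on a later $M_{\alpha'}$, then $P^U$ is an elementary substructure of $P^{U'}$, even with the internal relations of $P^U$ named.

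An *$\omega_1$-chain* is a weakly increasing sequence $C$ of length $\omega_1$ in some $Q^U$. We regard $Q$ as part of the data. We call $C$ **free** (for $U$) if no internal linked subset of $Q^U$ contains it. A free chain has no upper bound, since each set $\{t:t\le y\}$ is internal and linked.

For an internal relation $R\subseteq P^U\times Q^U$, an element $s\in P^U$, and an $\omega_1$-chain $B$ in $P^U$, put
$$R[s]=\{t:\ s'\le s\text{ and }t\le t'\text{ for some }(s',t')\in R\},\qquad R[B]=\bigcup_{b\in B}R[b].$$
These sets are closed downward, and $R[s]$ increases with $s$. We say that $B$ **computes** $C$ if, for some internal $R$, the set $R[B]$ is linked and contains $C$.

If $B$ is constant, then $R[B]$ is internal. So a constant chain computes no free chain.

### 1.6 Lemma (choosing a chain)

*Let $\delta\in S$ and work in $W_\delta$. Let $U$ be an ultrafilter on $M_\delta$ and $\mathcal C$ a family of at most $\aleph_1$ free chains. Let $F:P^U\to Q^U$ be an isomorphism of separative orders that is not internal on any cone. Then some $\omega_1$-chain $B$ in $P^U$ computes neither $F[B]$ nor any member of $\mathcal C$.*

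*Proof.* By 1.4(a), $P^U$ is an ordinary ultraproduct in $W_\delta$. It is therefore $\aleph_1$-saturated, and its countable chains have upper bounds.

For each target, either $F[B]$ or a member of $\mathcal C$, and each internal $R$, we must ensure that $R[B]$ is not a linked set containing the target. By CH there are $\aleph_1$ such requirements. So it suffices to show that, given a requirement and $a\in P^U$, there is $a'\ge a$ such that every chain $B$ through $a'$ satisfies the requirement. We can then choose the terms of $B$ recursively, taking upper bounds at limits.

If $R[a']$ is not linked for some $a'\ge a$, we are done. Assume therefore that all these sets are linked. For $s\ge a$ put
$$h(s)=\{t:\ \forall s'\ge s\ \ \exists s''\ge s'\ \ t\in R[s'']\}.$$
The relation $t\in h(s)$ is internal, and $h(s)$ increases with $s$. Each $h(s)$ is linked: given $t_1,t_2\in h(s)$, extend $s$ twice to find $s''$ with $t_1,t_2\in R[s'']$. The definition of $h$ also gives:

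$(*)$ If $t\notin h(s)$, there is $a'\ge s$ such that $t\notin R[B]$ for every chain $B$ through $a'$.

Suppose the target is $C\in\mathcal C$. Since $C$ is free, some $c\in C$ lies outside $h(a)$. Apply $(*)$ to $a$ and $c$.

Suppose the target is $F[B]$. If $F(s)\notin h(s)$ for some $s\ge a$, apply $(*)$ to $s$ and $F(s)$. As $R[B]$ is closed downward, it then omits $F(a')\in F[B]$, as required.

It remains to rule out that $F(s)\in h(s)$ for all $s\ge a$. Assume this, and let $s\ge a$ and $t\in h(s)$. For each $s'\ge s$, both $t$ and $F(s')$ belong to the linked set $h(s')$. Thus $t$ is compatible with every element above $F(s)$, and separativity gives $t\le F(s)$. Hence
$$F(s)=\max h(s)\qquad\text{for all }s\ge a .$$
This makes $F$ internal on the cone above $a$, contrary to hypothesis. ∎

### 1.7 Lemma (extending the ultrafilter)

*Let $\alpha<\omega_2$. Suppose that in $W_\alpha$ we are given an ultrafilter $U$ on $M_\alpha$, an $\omega_1$-chain $B$ in $P^U$, and a family $\mathcal C$ of at most $\aleph_1$ many $\omega_1$-chains, none computed by $B$. Then in $W_{\alpha+1}$ there is an ultrafilter $U'\supseteq U$ on $M_{\alpha+1}$ such that $B$ has an upper bound in $P^{U'}$ and every member of $\mathcal C$ is free for $U'$.*

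*Proof.* Work in $W_{\alpha+1}$. Take $x$ as in 1.4(b), and write $[b\le x]$ for $\{n:b(n)\le x(n)\}$. The sets
$$Y\cap[b\le x]\qquad(Y\in U,\ b\in B)$$
are nonempty by the choice of $x$. Since $B$ is a chain, they form a base for a filter $H$.

By CH we can list in order type at most $\omega_1$ all pairs $(C,L)$, where $C\in\mathcal C$ is a chain in some $Q^U$ and $L=(L_n)$ is a sequence of linked sets $L_n\subseteq Q_n$. For the $\xi$-th pair we shall choose $c\in C$ and put
$$X_\xi=\{n:c(n)\notin L_n\},$$
in such a way that $H\cup\{X_\eta:\eta\le\xi\}$ has the finite intersection property. Any ultrafilter $U'$ containing $H$ and all the $X_\xi$ is then as required. Indeed, $x$ bounds $B$, and every internal linked subset of $Q^{U'}$ is represented by some such $L$.

Suppose that at step $\xi$ no $c\in C$ will do. We show that $B$ computes $C$, which is a contradiction.

Let $X$ range over the countably many finite intersections of the sets $X_\eta$ for $\eta<\xi$, including the empty intersection $\omega$. Put
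$$Z_X=\{(n,s,t):\ s\in P_n,\ t\in Q_n,\text{ and if }n\in X\text{ and }s\le x(n)\text{ then }t\in L_n\}.$$
For each $c\in C$, the failure of the finite intersection property gives $X$, $Y\in U$ and $b\in B$ such that $c(n)\in L_n$ throughout $X\cap Y\cap[b\le x]$. In other words,
$$\{(n,b(n),c(n)):n\in Y\}\subseteq Z_X .$$
The set on the left belongs to $M_\alpha$. It is therefore included in a member $R$ of the countable family that 1.4(c) associates with $Z_X$. There are only countably many pairs $(X,R)$, so one pair serves for cofinally many terms of $C$. Fix this pair.

The sections $R_n=\{(s,t):(n,s,t)\in R\}$ define an internal relation on $P^U\times Q^U$, which we also call $R$. The set $R[B]$ contains cofinally many terms of $C$, and hence all of them.

To see that $R[B]$ is linked, let $(s_1,t_1),(s_2,t_2)\in R$ with $s_1,s_2\le b\in B$. It is enough to show that $t_1$ and $t_2$ are compatible. If they are not, then there is $Y\in U$ such that for every $n\in Y$ the elements $t_1(n),t_2(n)$ are incompatible, while
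$$(s_i(n),t_i(n))\in R_n\quad\text{and}\quad s_i(n)\le b(n)\qquad(i=1,2).$$
By the finite intersection property at the earlier steps, there is $n\in X\cap Y\cap[b\le x]$. Since $R\subseteq Z_X$, both $t_1(n)$ and $t_2(n)$ lie in the linked set $L_n$, which is impossible. Thus $R[B]$ is linked, and $B$ computes $C$. ∎

### 1.8 Construction

We define increasing continuous sequences $(U_\alpha)$ and $(\mathcal C_\alpha)$, for $\alpha\le\omega_2$, such that:

1. $U_\alpha$ is an ultrafilter on $M_\alpha$;
2. $\mathcal C_\alpha$ is a family of $\omega_1$-chains that are free for $U_\alpha$;
3. $|\mathcal C_\alpha|\le\aleph_1$ if $\alpha<\omega_2$.

Formally the recursion takes place in $V$, where we use the maximum principle to choose $\mathbb P_\alpha$-names for $U_\alpha$ and $\mathcal C_\alpha$. Thus the construction up to and including stage $\alpha$ belongs to $W_\alpha$.

Begin with any $U_0$ and with $\mathcal C_0=\emptyset$. At a limit $\alpha$ take unions. Freeness is preserved: an internal linked set containing $C\in\mathcal C_\alpha$ would be represented in some $M_\beta$ with $\beta<\alpha$ and $C\in\mathcal C_\beta$, and would show that $C$ is not free for $U_\beta$.

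For the step from $\alpha$ to $\alpha+1$, define the *code* of a map $F:P^U\to Q^U$ to be the set of all reals $(P,Q,s,t)$ such that $s,t$ are representatives and $F(s)=t$.

*Case 1: $\alpha\in S$, and $A_\alpha$ is the code of an isomorphism $F:P^{U_\alpha}\to Q^{U_\alpha}$ of separative orders that is not internal on any cone.* Then $F\in W_\alpha$. Choose $B$ by Lemma 1.6, applied with $\mathcal C=\mathcal C_\alpha$, and put $\mathcal C_{\alpha+1}=\mathcal C_\alpha\cup\{F[B]\}$.

*Case 2: otherwise.* Let $B$ be the constant chain in the ultrapower of a one-point order, and put $\mathcal C_{\alpha+1}=\mathcal C_\alpha$.

In either case $B$ computes no member of $\mathcal C_{\alpha+1}$. Apply Lemma 1.7 to $U_\alpha$, $B$ and $\mathcal C_{\alpha+1}$ to obtain $U_{\alpha+1}$.

Finally let $\mathcal F=U_{\omega_2}$. By 1.4(a) this is a nonprincipal ultrafilter on $\omega$ in $W$.

### 1.9 Proof of Proposition B

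Work in $W$. We may assume that the $P_n$ and $Q_n$ have subsets of $\omega$ as their universes. Let $F:P^{\mathcal F}\to Q^{\mathcal F}$ be an isomorphism. It suffices to show that $F$ is internal on some cone, since by Łoś's theorem an internal map on a cone is the restriction of an ultraproduct of maps $P_n\to Q_n$.

Suppose not. For each $a\in P^{\mathcal F}$ and each internal $R\subseteq P^{\mathcal F}\times Q^{\mathcal F}$, choose a pair $(s,t)$ with $s\ge a$ on which $R$ and the graph of $F$ disagree. The sets $M_\alpha$ for $\alpha<\omega_2$ have size $\aleph_1$ and form a continuous chain. So there is a club of $\delta<\omega_2$ such that:

- $P,Q\in M_\delta$, and $F$ maps $P^{U_\delta}$ onto $Q^{U_\delta}$;
- whenever $a$ and $R$ are represented in $M_\delta$, so is the pair chosen for them.

For such $\delta$, the restriction $F_\delta:P^{U_\delta}\to Q^{U_\delta}$ is an isomorphism that is not internal on any cone. Its code is $A\cap M_\delta$, where $A$ is the code of $F$. By 1.4(d) there is $\delta\in S$ in this club with $A\cap M_\delta=A_\delta$.

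At this stage Case 1 applied to $F_\delta$. The chain $B$ chosen there has an upper bound $x$ in $P^{\mathcal F}$, so $F(x)$ is an upper bound for $F[B]$. But $F[B]=F_\delta[B]$ belongs to $\mathcal C_{\omega_2}$, so it is free for $\mathcal F$ and has no upper bound.

This contradiction proves Proposition B, and by 1.3 also Proposition A. ∎

### 1.10 Remark

In [Sh405, 1.18–1.19], Shelah deduces from the statement for trees that every branch meeting all levels of an ultraproduct of such trees is an ultraproduct of branches. He concludes that $\mathbb R^\omega/\mathcal F$ is Scott complete, answering a question from [KeSc]. Those deductions apply to the present ultrafilter, so both conclusions are consistent with $2^{\aleph_0}=\aleph_2$.

## Appendix. Facts about Cohen forcing

We verify 1.4(a)–(d), using only the basic theory of forcing [Ku].

### A1 Counting and genericity

By the countable chain condition, a nice name for a real involves only countably many coordinates. By CH there are $\aleph_1$ nice $\mathbb P_\alpha$-names for reals when $0<\alpha<\omega_2$. This gives (a).

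For (b), let $g$ be the Cohen real with index $\alpha$. Put $x(n)=g(n)$ if $g(n)\in P_n$, and otherwise let $x(n)$ be the least integer in $P_n$. Given $b$ and $Y$ in $M_\alpha\subseteq W_\alpha$, the conditions that set $g(n)=b(n)$ for some $n\in Y$ form a dense set in $W_\alpha$.

### A2 Covering

Let $Z$ be as in (c), and let $\beta\le\alpha$. Since $Z$ depends on only countably many coordinates, it lies in $W_\beta[K]$ for some $K\in W_{\alpha+1}$ that is generic over $W_\beta$ for a countable forcing. Fix a name $\dot Z\in W_\beta$ for it. The countably many sets
$$\{m\in\omega^3:p\Vdash m\in\dot Z\}\qquad(p\in K)$$
belong to $W_\beta$ and are subsets of $Z$. If $Y\in W_\beta$ and $Y\subseteq Z$, then some $p\in K$ forces this inclusion, so $Y$ is included in one of these sets.

Taking $\beta=\alpha$ proves (c), unless $\operatorname{cf}\alpha=\omega$. In that case take the union of the families obtained from a countable cofinal set of successor ordinals $\beta<\alpha$.

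### A3 Guessing

Work in $V$. Let $N_\alpha$ be the set of nice $\mathbb P_\alpha$-names for subsets of $\omega$, and put $J_\alpha=N_\alpha\times\mathbb P_\alpha$. These sets increase with $\alpha$, have size at most $\aleph_1$ for $\alpha<\omega_2$, and are continuous at ordinals of uncountable cofinality. A bijection from $\omega_2$ onto $J_{\omega_2}$ therefore maps $\delta$ onto $J_\delta$ for all $\delta\in S$ in some club.

Transferring $\diamondsuit_S$ along this bijection gives sets $\dot A_\delta\subseteq J_\delta$ such that, for every $E\subseteq J_{\omega_2}$, we have $E\cap J_\delta=\dot A_\delta$ for stationarily many $\delta\in S$. Each $\dot A_\delta$ is a $\mathbb P_\delta$-name for a set of reals.

Let $\dot A$ name a set of reals $A$. For each $\tau\in N_{\omega_2}$, choose an antichain $I_\tau$ that is maximal among antichains of conditions forcing $\tau\in\dot A$. Then $I_\tau$ is countable, and $\tau^G\in A$ exactly when $G$ meets $I_\tau$. Put
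$$E=\{(\tau,p):\tau\in N_{\omega_2},\ p\in I_\tau\}.$$
For all $\delta\in S$ in some club, $I_\tau\subseteq\mathbb P_\delta$ whenever $\tau\in N_\delta$. For these $\delta$, the set $E\cap J_\delta$ is a name for $A\cap M_\delta$. Hence $A_\delta=A\cap M_\delta$ on a stationary subset of $S$ in $V$. That set remains stationary in $W$ by the countable chain condition, which proves (d).
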